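\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\qb}[2]{[\![#1,#2]\!]}
\newcommand{\Dom}{\mathcal{D}}
\begin{document}

\title{Representations of the gravitational constraints, hermitian ordering and positivity of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-D\'{\i}az proposed that a second metric allows the constraints of canonical gravity to be ordered as hermitian operators with a closed algebra. We ask whether any such ordering can be realized with a positive definite scalar product, with or without additional fields. For operators on a common invariant domain which obey the affine commutation relations and the equation of motion of the volume, we prove that closure is incompatible with a metric that is a square integrable field. If the terms of the Hamiltonian constraint also keep their scaling dimensions, then in three or more space dimensions closure is incompatible even with positivity of the volume, unless the structure functions vanish. Neither proof assumes self-adjointness or any particular regularization. In the strong-coupling limit the ordering does exist, and there the integrated affine relations force the volume measure to be purely atomic.
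\end{abstract}

\maketitle

\section{Introduction}

Canonical gravity asks two things of the spatial metric. It must measure lengths and volumes, and so be positive. It must also supply the structure functions by which two normal deformations of a hypersurface combine into a tangential one \cite{Dirac}. In the classical theory these roles do not interfere. In the quantum theory the first is a statement about the scalar product and the second is a statement about commutators, and the two become linked when the constraints are required to be hermitian.

Whether hermitian constraints can close is an old question \cite{Anderson,DeWitt}. Gonz\'alez-D\'{\i}az \cite{GD} added a second metric, associated with momentum-energy space, and argued that postulated commutators between the two sectors cancel the unwanted ordering terms. Komar \cite{Komar} had argued that hermiticity must be given up. The usual form of that objection is that a hermitian commutator must equal a symmetrized product of structure functions and constraints, which need not annihilate physical states. Klauder \cite{Klauder} keeps the symmetrized algebra, together with a positive metric, and treats the constraints as partially second class. These arguments are formal. Tsamis and Woodard \cite{TW} and Friedman and Jack \cite{FJ} showed that unregulated computations of the commutator cannot decide the matter, and the review \cite{GS} describes the conflict between symmetry and closure as heuristic.

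The rigorous constructions avoid the question in different ways. Thiemann's loop constraint \cite{QSD} does not reproduce the classical structure functions, and its commutator vanishes on the habitat of Ref.~\cite{LM}. Varadarajan \cite{Var} obtains nontrivial closure for Euclidean gravity with a nonstandard density weight, on a space of distributions with no scalar product. Thiemann \cite{Th22} has proposed that the remedy is a common invariant domain on which the metric is nondegenerate. In his recent Fock representations \cite{Th26} the Hamiltonian constraint is a quadratic form, whose commutators need a separate regularization. On the negative side, a diffeomorphism invariant cyclic state forces the metric to vanish \cite{Ashtekar}, but the constraint algebra does not require such a state. We know of no earlier theorem on the compatibility of hermiticity, closure and positivity in the full theory.

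Our idea is to test the algebra against the local volume. This observable is blind to the position of the structure functions, to c-number anomalies and to the constraints of other fields, so that one argument covers all orderings. The resulting obstruction is stronger than the traditional one, because it appears before any condition is imposed on physical states. It also reverses the conclusion of Ref.~\cite{GD}: the second metric does not help, except in the strong-coupling limit.

Several ingredients have precedents. The $sl(2,\mathbb R)$ algebra of the volume, the trace of the momentum and the kinetic term is the CVH algebra studied by Ben Achour and Livine \cite{CVH}. Multiple commutators were used by Baumann \cite{Baumann} to restrict canonical scalar fields, and positivity of the norm was used by \'Sniady \cite{Sniady} to restrict Fock representations of quadratic white noise. Our estimates are variants of the virial theorem and of the Landau--Kolmogorov inequality between derivatives. Atomic representations are familiar from ultralocal and strong-coupling quantization \cite{Ultra}. What we add there is that they are forced.

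Section II states the requirements on a representation. Section III shows that the metric cannot be a square integrable field (Theorem 1). Section IV shows that the volume cannot be positive (Theorem 2), and then treats the strong-coupling limit (Theorems 3 and 4).

\section{Representations of geometrodynamics}

\subsection{Hamiltonian formalism}

Let $\Sigma$ be a closed manifold of dimension $d\geq2$, with canonical variables $g_{ab},\pi^{ab}$, and write $\pi=g_{ab}\pi^{ab}$. The Hamiltonian constraint with lapse $N$ is
\begin{equation}
H(N)=\int N\left[\frac{2\kappa}{\sqrt g}\left(\pi^{ab}\pi_{ab}-\frac{\pi^2}{d-1}\right)-\frac{\sqrt g}{2\kappa}(\epsilon R-2\Lambda)\right]+H'(N).
\label{H}
\end{equation}
The value $\epsilon=1$ gives Lorentzian gravity, $\epsilon=-1$ Euclidean gravity and $\epsilon=0$ the strong-coupling limit. The term $H'$ describes additional fields and contains neither $\pi^{ab}$ nor derivatives of $g_{ab}$. If $D(\xi)$ is the momentum constraint, Dirac's closure relation is
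\begin{equation}
\{H(N),H(M)\}=\epsilon D\big(g^{-1}(N\,dM-M\,dN)\big).
\label{dirac}
\end{equation}

We shall use the three observables
\begin{equation}
V(f)=\int f\sqrt g,\qquad P(f)=\frac2d\int f\pi,\qquad \Gamma(t)=\int\sqrt g\,g^{ab}t_{ab},
\end{equation}
where $t$ is a symmetric tensor field. For one-forms we write $\Gamma(\alpha,\beta)$ for $\Gamma$ evaluated on $t_{ab}=\alpha_{(a}\beta_{b)}$.

The observable $P(h)$ generates conformal rescalings, $\{g_{ab},P(h)\}=(2/d)hg_{ab}$, so that $\{V(f),P(h)\}=V(fh)$. The trace of the equation
\[
\{g_{ab},H(N)\}=\frac{4\kappa N}{\sqrt g}\left(\pi_{ab}-\frac{g_{ab}\pi}{d-1}\right)
\]
gives $\{V(f),H(N)\}=-aP(fN)$, with $a=\kappa d/(d-1)$. Finally, $\{V(f),D(\xi)\}=-V(\xi^a\partial_af)$. The bracket of $V(f)$ with the right side of (\ref{dirac}) is therefore $-\epsilon\Gamma(N\,dM-M\,dN,df)$.

\subsection{Requirements on the quantum theory}

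We set $\hbar=1$ and $\qb{A}{B}=-i(AB-BA)$. Let $\Dom$ be a complex vector space with a positive definite scalar product, and write $\langle A\rangle=\langle\psi,A\psi\rangle$ for $\psi\in\Dom$. Let $V(f)$, $P(f)$, $H(N)$ and $\Gamma(t)$ be operators which map $\Dom$ into itself, depend linearly on their smooth arguments, and are hermitian on $\Dom$ for real arguments. We call them a \emph{hermitian representation} if the following hold, with real constants $a\neq0$ and $\epsilon$.

(i) The affine relations:
\begin{equation}
\qb{V(f)}{V(h)}=\qb{P(f)}{P(h)}=0,\qquad \qb{V(f)}{P(h)}=V(fh).
\end{equation}

(ii) The equation of motion of the volume:
\begin{equation}
\qb{V(f)}{H(N)}=-aP(fN).
\end{equation}

(iii) Closure, as tested by the volume:
\begin{equation}
\qb{V(f)}{\qb{H(N)}{H(M)}}=-\epsilon\,\Gamma(N\,dM-M\,dN,df).
\end{equation}

These requirements do not select an ordering. Hermitian orderings of (\ref{H}) differ formally by terms without momenta, and so do all orderings of the right side of (\ref{dirac}). Such terms commute with $V(f)$. Indeed (iii) allows any anomaly which commutes with the volume. The constants $a$ and $\epsilon$ need not have their classical values. We assume no continuity in the test functions, no irreducibility and no self-adjointness.

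In Sec.~IV we shall need two more requirements. Say that an operator $A$ has \emph{weight} $w$ if $\qb{A}{P(1)}=wA$. Weights add under products, and nonzero operators of different weights are linearly independent. By (i), $V$ has weight $1$ and $P$ has weight $0$. Put
\[
\gamma=1-2/d .
\]

(iv) Scaling. The operators $\Gamma(t)$ have weight $\gamma$. There is a finite decomposition $H(N)=\sum_wH_w(N)$, where $H_w(N)$ is hermitian, linear in $N$ and of real weight $w$. The parts $K=H_{-1}$ and $U=H_\gamma$ satisfy
\begin{equation}
\qb{K(N)}{K(M)}=0,\qquad \qb{U(N)}{U(M)}=0 .
\label{KU}
\end{equation}
A weight which does not occur contributes $H_w=0$.

(v) Positivity. If $f\geq0$, then $\langle\psi,V(f)\psi\rangle\geq0$ for every $\psi\in\Dom$.

Requirement (iv) needs some comment. The kinetic, curvature and cosmological terms of (\ref{H}) have weights $-1$, $\gamma$ and $1$. The kinetic, gradient and potential terms of a scalar field have the same three weights. A Yang--Mills field adds the weights $2/d-1$ and $1-4/d$, and a second metric adds the weight $0$. For $d\geq3$ the part $U$ is thus a function of commuting configuration variables, which explains the second relation in (\ref{KU}). The first relation is part of closure. Since $-1$ is the least weight, $\qb{K(N)}{K(M)}$ is the whole component of weight $-2$ in $\qb{H(N)}{H(M)}$, whereas the right side of (\ref{dirac}) has weight $-2/d$.

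\subsection{The two-lapse relation}

By the Jacobi identity and (ii),
\[
\qb{V(f)}{\qb{H(N)}{H(M)}}=-a\qb{P(fN)}{H(M)}-a\qb{H(N)}{P(fM)} .
\]
Comparison with (iii) gives
\begin{equation}
\qb{H(M)}{P(fN)}-\qb{H(N)}{P(fM)}=-\frac{\epsilon}{a}\,\Gamma(N\,dM-M\,dN,df).
\label{two}
\end{equation}
Both obstructions come from this identity. By linearity it also holds for complex test functions.

\section{The metric representation}

In this section we assume only (i)--(iii). The value of $\epsilon$ is arbitrary.

\subsection{A virial identity}

Fix real smooth functions $\chi,\theta$ and a vector $\psi\in\Dom$ with $\langle V(\chi^2)\rangle\neq0$. For integer $n$ put
\[
z=e^{i\theta},\qquad f_n=\chi z^n,\qquad V_n=V(f_n),\qquad P_n=P(f_n).
\]
On $\Dom$ the adjoint of $V_n$ is $V_{-n}$. These two operators commute, so $\|V_n\phi\|=\|V_{-n}\phi\|$ for all $\phi\in\Dom$. The same holds for $P_n$. We write $p_n=\|P_n\psi\|$.

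For $n\geq1$, let $s_n$ be the largest of the norms of the six vectors
\begin{equation}
V_n\psi,\quad V_nH(1)\psi,\quad V_nH(z)\psi,\quad V_nH(\bar z)\psi,\quad
\Gamma(f_nd\theta,d\theta)\psi,\quad \Gamma(z^nd\theta,d\chi)\psi .
\label{six}
\end{equation}
Thus $s_n$ measures the $n$th Fourier mode of $\sqrt g$ and of $\sqrt g\,g^{ab}$ on a fixed finite set of states.

Taking $N=1$, $M=z$ and $f=f_{n-1}$ in (\ref{two}), we get
\[
\qb{H(z)}{P_{n-1}}-\qb{H(1)}{P_n}=\frac{\epsilon}{a}G_n,\qquad
G_n=(n-1)\Gamma(f_nd\theta,d\theta)-i\Gamma(z^nd\theta,d\chi),
\]
and $\|G_n\psi\|\leq ns_n$. By (ii), $\qb{H(z)}{V_{-n}}=aP_{1-n}$ and $\qb{H(1)}{V_{-n}}=aP_{-n}$. The Leibniz rule now gives
\begin{equation}
\qb{H(z)}{V_{-n}P_{n-1}}-\qb{H(1)}{V_{-n}P_n}
=a\left(P_{1-n}P_{n-1}-P_{-n}P_n\right)+\frac{\epsilon}{a}V_{-n}G_n .
\label{virial}
\end{equation}
Two lapses are used so that the brackets of $H$ with the high modes of $P$, over which we have no control, appear only in the combination (\ref{two}).

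We take the expectation value of (\ref{virial}) in $\psi$. The first commutator has two terms. One satisfies
\[
|\langle H(z)V_{-n}P_{n-1}\rangle|=|\langle V_nH(\bar z)\psi,P_{n-1}\psi\rangle|\leq s_np_{n-1}.
\]
For the other we use $V_{-n}P_{n-1}=P_{n-1}V_{-n}+iV(\chi^2\bar z)$, which yields
\[
|\langle V_{-n}P_{n-1}H(z)\rangle|\leq s_np_{n-1}+|\langle V(\chi^2\bar z)H(z)\rangle| .
\]
In the same way the second commutator is bounded by $2s_np_n+|\langle V(\chi^2)H(1)\rangle|$. Also $|\langle V_{-n}G_n\rangle|\leq ns_n^2$. Hence, with a constant $b$ independent of $n$,
\begin{equation}
|a|\,|p_n^2-p_{n-1}^2|\leq2s_n(p_n+p_{n-1})+b+|\epsilon/a|\,ns_n^2 .
\label{step}
\end{equation}

\subsection{Fluctuations of the metric}

Let $\bar p_L=\max_{0\leq n\leq L}p_n$. Summing (\ref{step}) gives
\[
|a|\bar p_L^2\leq|a|p_0^2+4\bar p_L\sum_{n=1}^Ls_n+bL+|\epsilon/a|\sum_{n=1}^Lns_n^2 .
\]
Solving this quadratic inequality, we find a constant $C$ such that, for all $L\geq1$,
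\begin{equation}
p_L^2\leq C\,T_L,\qquad T_L=L+\Big(\sum_{n=1}^Ls_n\Big)^2+\sum_{n=1}^Lns_n^2 .
\end{equation}
On the other hand, $\qb{V_{-L}}{P_L}=V(\chi^2)$ gives the uncertainty relation $|\langle V(\chi^2)\rangle|\leq2s_Lp_L$. There is therefore a constant $c>0$ such that
\begin{equation}
s_L^2\,T_L\geq c\qquad(L\geq1).
\label{foam}
\end{equation}

If $\sum s_n^2$ were finite, the Schwarz inequality would give $T_L=O(L)$. Then (\ref{foam}) would bound $Ls_L^2$ below by a positive constant, and $\sum s_n^2$ would diverge. This contradiction shows that the sum is infinite. Next, if $ns_n^2$ is bounded, then again $T_L=O(L)$ and $Ls_L^2$ is bounded below. So in every case
\begin{equation}
\sum_{n\geq1}s_n^2=\infty,\qquad \limsup_{n\to\infty}\,ns_n^2>0 .
\label{rough}
\end{equation}
The rate $s_n^2\sim1/n$ is that of the vacuum fluctuations of a free massless field, which underlie Wheeler's estimate for spacetime foam \cite{Wheeler}. Here it arises as a lower bound, without linearization.

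We say that the metric is a \emph{square integrable field} if, for every $\phi\in\Dom$,
\begin{equation}
V(f)\phi=\int f\,u_\phi\,d^dx,\qquad \Gamma(t)\phi=\int t_{ab}\,u_\phi^{ab}\,d^dx,
\end{equation}
where the densities $u_\phi$ and $u_\phi^{ab}$ take values in the completion of $\Dom$ and are locally square integrable.

Suppose that this is so. Take $\chi$ supported inside a coordinate cube of side less than $2\pi$, and $\theta=x^1$ near its support. Each of the six sequences (\ref{six}) then consists of Fourier coefficients in $x^1$ of a fixed square integrable function. Bessel's inequality gives $\sum s_n^2<\infty$, contrary to (\ref{rough}). Hence $\langle V(\chi^2)\rangle=0$ for all $\psi$ and all such $\chi$. Polarizing in $\psi$ and in $\chi$, and using a partition of unity, we obtain $V=0$. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{In every hermitian representation, (\ref{rough}) holds whenever $\langle V(\chi^2)\rangle\neq0$. In particular, there is no hermitian representation with $V\neq0$ in which the metric is a square integrable field.}
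\medskip

This excludes the literal metric representation, in which $\Dom$ consists of functionals $\Psi$ of a Riemannian metric and of other fields, the metric acts by multiplication, and the scalar product is given by a measure $\mu$. The measure is arbitrary. We need only that
\[
\int d\mu\,|\Psi|^2\int d^dx\,(\det g)\Big(1+\sum_{a,b}|g^{ab}|^2\Big)
\]
be finite, locally on $\Sigma$, for $\Psi\in\Dom$.

Hermiticity of $H$ was used only to move $H(z)$ and $H(1)$ to the left side of a scalar product. Theorem 1 therefore remains true for nonhermitian $H(N)$ which have adjoints mapping $\Dom$ into itself, provided $V$ and $P$ are hermitian. One just replaces $V_nH(\bar z)\psi$ in (\ref{six}) by $V_nH(z)^\dagger\psi$ and $V_nH(1)^\dagger\psi$.

\section{Quantization with positive volume}

Theorem 1 leaves room for a volume which is a singular positive measure and for an inverse metric which is a distribution. We now consider this possibility. From here on $d\geq3$, so that $\gamma>0$, and test functions are real.

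\subsection{Two inequalities}

Let $X$ and $T$ be hermitian operators on $\Dom$, and write $\partial A=\qb{A}{T}$. This is a derivation which preserves hermiticity. Suppose that $\partial^3X=0$, and put $q=\max_{0\leq j\leq4}\|XT^j\psi\|$. Expanding the repeated commutator gives
\[
\langle\partial^n(X^2)\rangle=(-i)^n\sum_{j=0}^n(-1)^j\binom nj\langle XT^j\psi,XT^{n-j}\psi\rangle ,
\]
so that $|\langle\partial^n(X^2)\rangle|\leq2^nq^2$ for $n\leq4$. By the Leibniz rule,
\[
\partial^4(X^2)=6(\partial^2X)^2,\qquad
\partial^2(X^2)=2(\partial X)^2+X(\partial^2X)+(\partial^2X)X .
\]
The first identity gives $\|(\partial^2X)\psi\|\leq2q$. The second then gives $2\|(\partial X)\psi\|^2\leq4q^2+4q^2$. Thus
\begin{equation}
\partial^3X=0\quad\Longrightarrow\quad\big\|\qb{X}{T}\psi\big\|\leq2\max_{0\leq j\leq4}\|XT^j\psi\| .
\label{LK}
\end{equation}
The vectors $T^j\psi$ on the right do not depend on $X$, and this is what makes the inequality useful.

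The second inequality follows from (i) and (v). Let $|f|\leq1$, $A=V(1)$ and $B=V(f)$. Then $A$ and $B$ commute, and $A\pm B$ have nonnegative expectation values. The same is true of
\[
(A+B)(A-B)(A+B)+(A-B)(A+B)(A-B)=2(A^3-BAB).
\]
With $u=B\psi$, this says that $\langle u,Au\rangle\leq\langle A^3\rangle$. Moreover,
\[
0\leq\langle u+\psi,(A-B)(u+\psi)\rangle+\langle u-\psi,(A+B)(u-\psi)\rangle
=2\langle u,Au\rangle+2\langle A\rangle-4\|u\|^2 .
\]
Combining the two, we obtain
\begin{equation}
\|V(f)\psi\|^2\leq\tfrac12\big\langle V(1)^3+V(1)\big\rangle\qquad(|f|\leq1).
\label{sup}
\end{equation}
The bound does not involve derivatives of $f$.

\subsection{Deformations and rescalings}

Assume now (i)--(iv). The component of weight $0$ in (ii) is
\begin{equation}
\qb{V(f)}{K(N)}=-aP(fN).
\label{VK}
\end{equation}
The component of weight $w$ in (\ref{two}), at $N=1$, is
\[
\qb{H_w(M)}{P(f)}=\qb{H_w(1)}{P(fM)}-\delta_{w\gamma}\,\frac{\epsilon}{a}\,\Gamma(dM,df).
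\]
For $f=1$ this reads $\qb{H_w(1)}{P(M)}=wH_w(M)$. Substituting back, we find
\begin{align}
\qb{K(M)}{P(f)}&=-K(fM),\label{KP}\\
\qb{U(M)}{P(f)}&=\gamma U(fM)-\frac{\epsilon}{a}\,\Gamma(dM,df).\label{UP}
\end{align}
Closure has thus fixed the behaviour of $K$ and $U$ under all local rescalings.

We apply (\ref{LK}) twice. First take $X=V(f)$ and $T=K(1)$. By (\ref{VK}), (\ref{KP}) and (\ref{KU}),
\[
\partial X=-aP(f),\qquad\partial^2X=-aK(f),\qquad\partial^3X=0 .
\]
For every $\phi\in\Dom$ we therefore have
\begin{equation}
\|P(f)\phi\|\leq\frac{2}{|a|}\max_{0\leq j\leq4}\|V(f)K(1)^j\phi\| .
\label{Pbound}
\end{equation}
Next take $X=P(f)$ and $T=U(1)$. By (\ref{UP}) and (\ref{KU}), $\partial X=-\gamma U(f)$ and $\partial^2X=0$. Hence
\begin{equation}
\|U(f)\psi\|\leq\frac{2}{\gamma}\max_{0\leq l\leq4}\|P(f)U(1)^l\psi\| .
\label{Ubound}
\end{equation}

Define
\begin{equation}
Q(f)=\max_{0\leq j,l\leq4}\|V(f)K(1)^jU(1)^l\psi\| .
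\end{equation}
Equations (\ref{Pbound}) and (\ref{Ubound}) give $\|P(f)\psi\|\leq2Q(f)/|a|$ and $\|U(f)\psi\|\leq4Q(f)/(|a|\gamma)$. Consequently
\begin{equation}
\big|\langle\qb{U(f)}{P(f)}\rangle\big|\leq\frac{16}{a^2\gamma}\,Q(f)^2 .
\label{comm}
\end{equation}

The right side of (\ref{comm}) involves only the volume, while by (\ref{UP}) the left side contains two derivatives of $f$. To exploit this, take any smooth function $\theta$ and any real $k$, and add (\ref{UP}) for $M=f=\cos k\theta$ and for $M=f=\sin k\theta$:
\[
\qb{U(\cos k\theta)}{P(\cos k\theta)}+\qb{U(\sin k\theta)}{P(\sin k\theta)}
=\gamma U(1)-\frac{\epsilon}{a}\,k^2\,\Gamma(d\theta,d\theta).
\]
With (\ref{comm}) we arrive at
\begin{equation}
|\epsilon|\,k^2\,\big|\langle\Gamma(d\theta,d\theta)\rangle\big|
\leq|a|\gamma\,\big|\langle U(1)\rangle\big|
+\frac{16}{|a|\gamma}\left[Q(\cos k\theta)^2+Q(\sin k\theta)^2\right].
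\label{main}
\end{equation}

Suppose that (v) also holds. Applying (\ref{sup}) to the 25 vectors $K(1)^jU(1)^l\psi$ shows that the right side of (\ref{main}) is bounded in $k$. Letting $k\to\infty$ gives $\epsilon\langle\Gamma(d\theta,d\theta)\rangle=0$ for all $\psi$ and $\theta$. By polarization, $\epsilon\Gamma(d\theta,d\theta')=0$ for all $\theta,\theta'$. Now
\[
2\Gamma(h\,d\theta,d\theta')=\Gamma(d(h\theta),d\theta')+\Gamma(d(h\theta'),d\theta)-\Gamma(dh,d(\theta\theta')),
\]
and on a closed manifold every symmetric tensor field is a finite sum of symmetrized products $h\,d\theta\,d\theta'$. Hence $\epsilon\Gamma=0$. This proves our main result.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $d\geq3$. Every hermitian representation which satisfies the scaling requirement (iv) obeys (\ref{main}). If its volume is positive in the sense of (v), then $\epsilon\Gamma=0$. In particular, for Lorentzian or Euclidean gravity there is no such representation with positive volume and a nonzero operator $\sqrt g\,g^{ab}$.}
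\medskip

With positive volume, then, the commutator of two Hamiltonian constraints commutes with every $V(f)$ and generates no displacement of volume along $\Sigma$. Positivity can be weakened considerably. By (\ref{main}), the same conclusion holds whenever $\|V(e^{ik\theta})\phi\|=o(k)$ as $k\to\infty$, for each $\phi\in\Dom$ and each $\theta$. This condition includes signed volume elements which are operator-valued measures, and fluctuations as rough as white noise.

\subsection{Strong-coupling quantization}

For $\epsilon=0$ Theorem 2 gives no obstruction, but (\ref{Pbound}) still restricts the geometry. To speak of the volume as a random measure we add, in this subsection only, the integrated form of (i).

(vi) The completion of $\Dom$ carries a projection-valued measure $E$ on the space of finite positive measures $m$ on $\Sigma$, and $V(f)$ is the restriction of $\bar V(f)=\int m(f)\,dE(m)$. Each $P(h)$ has a self-adjoint extension $\bar P(h)$ such that
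\[
e^{it\bar P(h)}\bar V(f)e^{-it\bar P(h)}=\bar V(e^{th}f).
\]

Let $\mu_\psi=\langle\psi,E(\cdot)\psi\rangle$. For $\eta>0$ and $y\geq0$ put $F(y)=\eta(1-e^{-y/\eta})$. Then $0\leq F'\leq1$ and $F(y)^2\leq\eta y$. For $\chi\geq0$, (vi) gives
\[
\big\langle e^{-it\bar P(\chi)}\psi,F(\bar V(\chi))\,e^{-it\bar P(\chi)}\psi\big\rangle=\int F\big(m(e^{t\chi}\chi)\big)\,d\mu_\psi .
\]
We differentiate at $t=0$. On the left this is allowed because $F$ is bounded, and on the right by dominated convergence. The result is
\begin{equation}
\int e^{-m(\chi)/\eta}\,m(\chi^2)\,d\mu_\psi\leq2\|P(\chi)\psi\|\,\big(\eta\langle V(\chi)\rangle\big)^{1/2}.
\label{cell}
\end{equation}

Fix an auxiliary distance on $\Sigma$. Choose a finite smooth partition of unity $\{\chi_i\}$ whose supports have diameter at most $r$, with at most $d+1$ members nonzero at each point. Then $\sum_i\chi_i^2\geq1/(d+1)$. Since $\sum_im(\chi_i)^2\leq m(1)^2$, inequality (\ref{Pbound}) yields
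\[
\sum_i\|P(\chi_i)\psi\|^2\leq\frac{4}{a^2}\,J,\qquad J=\sum_{j=0}^4\|V(1)K(1)^j\psi\|^2 .
\]
The constant $J$ does not depend on the partition.

We sum (\ref{cell}) over the $\chi_i$ and use the Schwarz inequality on the right. On the left we use $m(\chi_i)\leq m(B_r(x))$ for $x$ in the support of $\chi_i$, where $B_r(x)$ is the closed ball. This gives
\[
\int d\mu_\psi(m)\int dm(x)\,e^{-m(B_r(x))/\eta}\leq\frac{4(d+1)}{|a|}\big(\eta J\langle V(1)\rangle\big)^{1/2}.
\]
As $r\to0$, $m(B_r(x))$ decreases to $m(\{x\})$. By monotone convergence,
\begin{equation}
\int d\mu_\psi(m)\int dm(x)\,e^{-m(\{x\})/\eta}\leq\frac{4(d+1)}{|a|}\big(\eta J\langle V(1)\rangle\big)^{1/2}.
\label{atoms}
\end{equation}
For every $\eta$, the left side is at least the expected mass of the nonatomic part of $m$. Letting $\eta\to0$ shows that this mass is zero. Since $\Dom$ is dense, we conclude as follows.

\medskip
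\noindent\textbf{Theorem 3.} \emph{In a hermitian representation which satisfies (iv) and (vi), $E$ is concentrated on purely atomic measures. For each $\psi\in\Dom$, the expected total volume of the atoms of size at most $\eta$ is $O(\sqrt\eta)$.}
\medskip

No statistical independence of disjoint regions has been assumed, in contrast with the ultralocal constructions \cite{Ultra}.

\subsection{Consistent operator-ordering}

We still have to check that the requirements can be met when $\epsilon=0$. A version of the ultralocal representations with finitely many atoms is enough.

Let $\mathcal X$ be the bundle of triples $(x,v,g)$, where $x\in\Sigma$, $v>0$ and $g$ is a positive definite metric on $T_x\Sigma$. Give it the coordinate independent measure
\[
\sqrt g\,d^dx\;\frac{dv}{v^2}\;(\det g)^{-(d+1)/2}\prod_{a\leq b}dg_{ab},
\]
and take $\Dom=C_c^\infty(\mathcal X)$. The flow $(v,g)\mapsto(e^sv,e^{2s/d}g)$ preserves this measure, so its generator $Y$ is antihermitian. Let $\Delta$ be the Laplace operator of the metric $g^{ac}g^{bd}dg_{ab}\,dg_{cd}$ on the sets of fixed $x$, $v$ and $\det g$. It is hermitian and commutes with $v$ and $Y$.

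Diffeomorphisms of $\Sigma$ act on $\mathcal X$, with $v$ treated as a scalar. They preserve the measure and commute with $Y$ and $\Delta$. Denote the lift of a vector field $\xi$ by $\hat\xi$, and define
\begin{gather}
V(f)=f(x)\,v,\qquad P(f)=-if(x)\,Y,\qquad\Gamma(t)=v\,g^{ab}t_{ab}(x),\qquad D(\xi)=i\hat\xi,\nonumber\\
H(N)=N(x)\left[\frac a2\,Yv^{-1}Y-\frac{2\kappa}{v}\,\Delta+\frac{\Lambda}{\kappa}\,v\right].
\end{gather}

All these operators are hermitian on $\Dom$. From $[Y,v]=v$ we get (i) and $[v,Yv^{-1}Y]=-2Y$, which gives (ii). The operator in square brackets acts along the fibres and is invariant under diffeomorphisms. Therefore
\begin{equation}
\qb{H(N)}{H(M)}=0,\qquad\qb{D(\xi)}{H(N)}=H(\xi^a\partial_aN),\qquad\qb{D(\xi)}{D(\xi')}=D([\xi,\xi']).
\end{equation}
This is the complete constraint algebra for $\epsilon=0$, and it implies (iii). Here $\qb{A}{P(1)}=[Y,A]$, so $\Gamma$ has weight $\gamma$ and the three terms of $H$ have weights $-1$, $-1$ and $1$. Hence (iv) holds, with $U=0$. Requirements (v) and (vi) hold with $m=v\delta_x$, and $\Gamma\neq0$.

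Tensor products give any finite number of atoms. They also accommodate a second metric. One adds further factors which contribute to $D$, contribute to $H$ with any real coefficient, and do not contribute to $V$, $P$ or $\Gamma$. Together with Theorem 2, this gives the following.

\medskip
\noindent\textbf{Theorem 4.} \emph{For $d\geq3$, a hermitian representation which satisfies (iv) and (v) and has $\Gamma\neq0$ exists if and only if $\epsilon=0$. For $\epsilon=0$ the complete constraint algebra can be so represented, with one metric or with two.}
\medskip

Let us return to the proposal of Ref.~\cite{GD}. Its constraint is $\mathcal H^T+(\nu/\Omega)\mathcal H^E$, where $\mathcal H^T$ is the Einstein constraint in $d=3$ and $\mathcal H^E$ belongs to the second metric. The state functional depends on $g_{ab}$ and $\mathcal H^E$ as separate arguments. Hence $\mathcal H^E$ commutes with $V$ and $P$ and has weight $0$. The closure relation claimed there, Eq.~(4.23) of that paper, contains $g^{rs}\mathcal H^T_s$ with a nonzero coefficient, and its other terms commute with the volume. As an operator identity it therefore gives (iii) with $\epsilon\neq0$, and it has no component of weight $-2$. By Theorem 2, it cannot hold in any hermitian realization which keeps (i), (ii), the classical scaling, a positive volume and a nonzero $\sqrt g\,g^{ab}$. The same applies to Klauder's symmetrized algebra \cite{Klauder}, if it is read as an identity on a common invariant domain.

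These results concern operators on a space with a positive definite scalar product. They do not apply to constraints defined only as quadratic forms \cite{Th26}, to habitats without a scalar product \cite{LM,Var}, to reduced phase space quantization, or to representations in which (i) or (ii) fails. Matter whose Hamiltonian is not a finite sum of homogeneous terms, such as dust, is covered by Theorem 1 but not by Theorem 2. Within the operator framework, a quantization of gravity which keeps the canonical relations, the scaling dimensions and the structure functions must give up either hermiticity or positivity of the volume.

\end{document}
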